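\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kc}{\kappa_{\mathrm{cyc}}}
\newcommand{\NN}{\mathcal N}

\title{Star Search Games with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the search game on $m$ rays in which the Searcher has an unreliable prediction that the Hider lies on one of $k$ given rays. Angelopoulos, Lidbetter and Panagiotou found the optimal tradeoff between consistency and robustness of mixed strategies for the line ($m=2$), where it is attained by cyclic strategies. We characterize the Pareto frontier for all $m$ and $k$ by a variational formula over periodic binary words. Cyclic strategies give the frontier exactly, in closed form, on an initial arc, and we locate the end of this arc sharply as $m\to\infty$. They also give the whole frontier up to a factor $1+O(k^{-2})$. However, for every $m\ge3$ and every $k$ they cease to be optimal as the consistency approaches its best value, and we find the exact asymptotics of the frontier in this regime. For a single predicted ray, no finite set of search orders is optimal along the whole frontier.
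\end{abstract}

\section{Introduction}

In \emph{star search}, a mobile Searcher starts at the common origin of $m$ unbounded rays and must reach an immobile Hider whose ray and distance are unknown. The payoff is the search time divided by the Hider's distance. The case $m=2$ is linear search, and the general case is a standard model for dividing effort among $m$ alternatives when interrupted work must be redone; see~\cite{Gal80,AG03}.

Without side information the game is solved. An optimal mixed strategy is \emph{cyclic}: it visits the rays in a fixed order, to geometrically growing distances, at a random scale~\cite{Gal80,KRT96}. Optimality for all $m$ is due to Kao, Ma, Sipser and Yin~\cite{KMSY98}; see also~\cite{Sch03}. A full proof that one may restrict attention to cyclic orders was given recently by Ma and Yin~\cite{MY26}.

\subsection{Star search with predictions}

Suppose the Searcher is told, perhaps wrongly, that the Hider lies in a set $H$ of $k$ rays. The \emph{consistency} of a strategy is its worst expected payoff on these rays, and its \emph{robustness} is its worst expected payoff on all rays. We seek the \emph{Pareto frontier}, that is, the least robustness $r^*(c)$ compatible with consistency $c$.

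Angelopoulos, Lidbetter and Panagiotou~\cite{ALP} solved this problem for $m=2$. Their frontier consists of the points
\begin{equation}\label{eq:line}
\Bigl(1+\frac{1+\sqrt\lambda\,\alpha}{\ln\alpha},\ 1+\frac{1+\alpha/\sqrt\lambda}{\ln\alpha}\Bigr),\qquad 0<\lambda\le1,
\end{equation}
where $\alpha>1$ minimizes $(1+\lambda+2\sqrt\lambda\,\alpha)/\ln\alpha$. On the line the Searcher has to alternate, so only the lengths of her excursions are in question. With three or more rays she must also choose their order. To our knowledge, no tight tradeoff for mixed strategies was known for any $m\ge3$.

\subsection{Contribution}

Our first result (Section~\ref{sec:general}) characterizes the whole frontier, for every $m$ and $k$. The Searcher may visit the predicted rays in rotation, and the other rays in rotation. What remains is how to interleave the two rotations, which is a periodic word over two letters. Theorem~\ref{thm:frontier} expresses $r^*$ through an infimum over such words.

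Our second result (Section~\ref{sec:cyclic}) concerns cyclic strategies. They trace an explicit curve $(c(\lambda),r(\lambda))$, $0<\lambda\le1$, which is~\eqref{eq:line} when $m=2$. Theorem~\ref{thm:cyclic} shows the following.
\begin{itemize}
\item The curve \emph{equals} the frontier for $\lambda\ge\lambda_0$, where $\lambda_0<1$ does not depend on $m$ or $k$.
\item As $m\to\infty$ there is a sharp threshold $\lambda_\infty\approx0.0214$, the same for all $k$, above which the curve is optimal and below which it is not. At the threshold, the robustness is about $6.84$ times the consistency.
\item For all $\lambda$, the curve is within a factor $1-O(k^{-2})$ of the frontier.
\end{itemize}

The natural conjecture is that the cyclic curve is the entire frontier, as it is on the line. Our third result (Section~\ref{sec:end}) disproves this for \emph{every} $m\ge3$ and \emph{every} $k$, and finds the true asymptotics at the consistent end of the frontier. For $k=1$ we obtain
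\[
r^*(c)\sim 2e\,(m-1)\,e^{2/(c-1)}\qquad(c\downarrow1).
\]
Here the number of excursions between consecutive visits to the predicted ray cannot stay bounded, so infinitely many words are needed. For $k\ge2$, it is asymptotically optimal to visit the unpredicted rays after every $k-1$ predicted rays, rather than after every $k$.

We do not obtain a closed form for the whole frontier when $m\ge3$. Outside the cyclic arc it is given exactly only by the variational formula. We have also not made $\lambda_0$ explicit.

\subsection{Other related work}

Predictions in linear search were introduced in~\cite{Ang21}, and~\cite{Ang23} gave near-tight tradeoffs for directional predictions on the star. Both works concern pure strategies. Randomized tradeoffs for a predicted \emph{distance} have been studied for online bidding and the line~\cite{AS25,DSDA26}.

We borrow several ideas. The reduction to a weighted sum of consistency and robustness is the scalarization method of~\cite{ALP}. Hiding with density proportional to $1/y$ goes back to Gal~\cite{Gal80}. For equal weights, the arguments in steps (a), (c) and (d) of Lemma~\ref{lem:rotation} appear in~\cite{MY26}, and step (b) is Smith's ratio rule~\cite{Smi56}. The addition in that lemma is that the exchange in (d) remains valid across excursions of a different weight.

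\section{Preliminaries}\label{sec:prelim}

A pure strategy is a sequence of \emph{excursions} $(j_t,x_t)$, in each of which the Searcher walks along ray $j_t$ to distance $x_t$ and returns. As in~\cite{ALP}, the sequence may be biinfinite. Our lower bounds use only Hiders at distance at least $1$, so the results also hold under that convention. Let $T_j(y)$ be the time at which the point at distance $y$ on ray $j$ is first reached. For a mixed strategy $s$, put $\rho_j(s)=\sup_y\mathbb E[T_j(y)]/y$.

\begin{theorem}[\cite{Gal80,KRT96,KMSY98,MY26}]\label{thm:standard}
For $m\ge2$, the minimum of $\max_j\rho_j(s)$ over mixed strategies is
\[
c_m=1+\min_{\alpha>1}\frac{2(\alpha^m-1)}{m(\alpha-1)\ln\alpha}.
\]
\end{theorem}

We set $c_1=1$. The prediction $H$ consists of $k$ rays, $1\le k<m$, which form \emph{class $A$}. The other $n=m-k$ rays form \emph{class $B$}. Consistency and robustness are $C(s)=\max_{j\in H}\rho_j(s)$ and $R(s)=\max_j\rho_j(s)$. The Pareto frontier is the graph of
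\[
r^*(c)=\inf\{R(s):C(s)\le c\},\qquad c_k<c\le c_m .
\]

Given $\lambda\in(0,1]$, assign weight $w_j=1$ to the $A$-rays and $w_j=\lambda$ to the $B$-rays, and let $W=k+n\lambda$. The \emph{depth} $y_j(t)$ is the distance to which ray $j$ has been explored after excursion $t$. We write $U_t=\sum_jw_j/y_j(t)$.

\begin{definition}
A \emph{periodic search} with period $N$ and growth $\beta>1$ is a sequence $(j_t,x_t)_{t\in\mathbb Z}$ with $j_{t+N}=j_t$ and $x_{t+N}=\beta x_t$, which visits every ray and whose lengths increase along each ray. Its \emph{cost} is $E=\sum_{t=1}^Nx_tU_t$ and its \emph{rate} is $E/\ln\beta$. It is \emph{rotating} if the rays of each class are visited in a fixed cyclic order.
\end{definition}

A rotating search is thus specified by a periodic word over $\{A,B\}$ and the lengths.

\begin{lemma}\label{lem:periodic}
Multiply all lengths of a periodic search by $\beta^\xi$, with $\xi$ uniform in $[0,1)$. The resulting mixed strategy has $\rho_j=1+\frac{2}{\ln\beta}\sum_{t=1}^Nx_t/y_j(t)$. In particular, $\sum_jw_j(\rho_j-1)=2E/\ln\beta$.
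\end{lemma}

\begin{proof}
Excursion $t$ is completed before the point $y$ of ray $j$ is reached if and only if $\beta^\xi y_j(t)<y$. Summing over all periods extends the range of $\xi$ to $\mathbb R$, so
\[
\mathbb E[T_j(y)]-y=2\sum_{t=1}^Nx_t\int_{\mathbb R}\beta^\xi\,\mathbf 1[\beta^\xi y_j(t)<y]\,d\xi=\frac{2y}{\ln\beta}\sum_{t=1}^N\frac{x_t}{y_j(t)}.\qedhere
\]
\end{proof}

It will be convenient to measure time logarithmically. Let $t^+$ be the next excursion on ray $j_t$, and call $\{t,\dots,t^+-1\}$ the \emph{window} of $t$. With $S_t=\sum_{u<t}x_u$, define
\[
\tau_t=\ln\frac{S_{t+1}}{S_t},\qquad \ell_t=\ln\frac{S_{t^+}}{S_t},\qquad g(\ell,\tau)=\frac{e^\ell-1}{e^\tau-1}.
\]
Thus $\ell_t$ is the sum of the $\tau_u$ over the window of $t$, and the $\tau_t$ determine the lengths up to scale. Over one period the $\tau_t$ sum to $\ln\beta$, and so do the $\ell_t$ of any one ray. Since $(S_{t^+}-S_t)/x_t=g(\ell_t,\tau_t)$, we have
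\begin{equation}\label{eq:windows}
\sum_{t=1}^N\frac{x_t}{y_j(t)}=\sum_{t:\,j_t=j}g(\ell_t,\tau_t),\qquad E=\sum_{t=1}^Nw_{j_t}\,g(\ell_t,\tau_t).
\end{equation}

\section{A General Characterization of the Pareto Frontier}\label{sec:general}

We first reduce the weighted game to a finite deterministic problem. For $M>1$, an \emph{$M$-schedule} is a finite sequence of excursions which starts with all depths equal to $1$, ends with all depths equal to $M$, and increases a depth at every step. Its cost is $\sum_tx_tU_t$. Let $V(M)$ be the least cost, and put
\[
\kappa(\lambda)=\inf_{M>1}\frac{V(M)}{\ln M}.
\]
The least cost is attained. Indeed, each excursion costs at least $\lambda$, which bounds their number, and an excursion that increases no depth can be deleted at a gain, so compactness applies.

\begin{lemma}\label{lem:value}
We have $\inf_s\sum_jw_j(\rho_j(s)-1)=2\kappa(\lambda)$. Every periodic search has rate at least $\kappa(\lambda)$, and
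\begin{equation}\label{eq:V}
0\le V(M)-\kappa(\lambda)\ln M\le W\bigl(W+2\kappa(\lambda)\bigr)/\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Repeating an optimal $M$-schedule at all scales $M^i$ gives a periodic search of rate $V(M)/\ln M$. By Lemma~\ref{lem:periodic}, the infimum is at most $2\kappa(\lambda)$.

Conversely, let $s$ have all $\rho_j$ finite. In a realization of $s$, truncate the excursions at $M$ and discard those that reach no new point beyond distance $1$. Almost surely this leaves an $M$-schedule, and for $1<y\le M$ we have $T_j(y)\ge y+2\sum_{t:\,y_j(t)<y}x_t$. Hence
\[
\int_1^M\frac{T_j(y)-y}{y^2}\,dy\ \ge\ 2\sum_tx_t\Bigl(\frac1{y_j(t)}-\frac1M\Bigr).
\]
Also $\sum_tx_t\le\max_jT_j(M)\le\sum_jT_j(M)$. Summing with weights and taking expectations gives
\[
\ln M\sum_jw_j(\rho_j-1)\ \ge\ 2V(M)-2W\sum_j\rho_j .
\]
Letting $M\to\infty$ proves the first claim, and the second follows from Lemma~\ref{lem:periodic}. For~\eqref{eq:V}, apply the last inequality to nearly optimal strategies and use $\lambda\sum_j\rho_j\le\sum_jw_j\rho_j$.
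\end{proof}

\begin{lemma}\label{lem:rotation}
Some optimal $M$-schedule visits the rays of each class in rotation. Moreover, every excursion of length less than $M$ more than doubles the depth of its ray.
\end{lemma}

\begin{proof}
We establish four properties of optimal schedules.

(a) \emph{Doubling.} Let excursion $t$ take a ray of weight $w$ from depth $y$ to $x<M$. The terms of the cost that involve $x$ are $xU'+w+wP/x$. Here $U'>0$ is the contribution of the other rays to $U_t$, and $P$ is the total length of the excursions strictly between $t$ and $t^+$. Since $x$ can be varied in both directions, $xU'=wP/x$, and in particular $P>0$. Deleting the excursion replaces these terms by $wP/y$. Thus $wP/y\ge2wP/x+w$, which gives $x>2y$.

(b) \emph{The ratios $I_t=(U_{t-1}-U_t)/x_t$ are nonincreasing.} Adjacent excursions use different rays, because $P>0$ in (a). Transposing them changes the cost by $x_tx_{t+1}(I_t-I_{t+1})$, which must be nonnegative.

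(c) \emph{We may assume that each excursion uses a shallowest ray of its class.} Reassign the excursions in this way, keeping their classes and lengths. At each step, the depths in a class are then the largest values available among the initial depths and the lengths used so far. So no $U_t$ increases, and by optimality no excursion becomes redundant.

(d) \emph{The lengths within each class are nondecreasing.} Suppose that $t<u$ are consecutive excursions of a class of weight $w$, with lengths $x>x'$. They use different rays. Let $y$ be the depth of ray $j_u$ before excursion $u$. Then $x'>2y$ by (a), and ray $j_t$ has depth at most $y$ before excursion $t$ by (c). We may therefore exchange the two lengths, and exchange the names of the two rays after step $u$.

Let $P$ be the total length of the excursions strictly between $t$ and $u$, and let $\Delta=U_t-U_{u-1}$. Only the steps $t,\dots,u$ change in cost, and the cost decreases by
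\[
(x-x')\Bigl[\Delta+\frac wy-\frac{w(P+x+x')}{xx'}\Bigr].
\]
By (b) and (a), $\Delta\ge PI_u\ge Pw/x'^2\ge Pw/(xx')$. Also $w/y>2w/x'>w(x+x')/(xx')$. The decrease is therefore positive, a contradiction.

By (d), the least recently visited ray of a class is always a shallowest one. Breaking the ties in (c) in its favor gives the rotation.
\end{proof}

Repeat this schedule at all scales $M^i$, continuing the two rotations. We obtain a rotating search $\Sigma_M$ of rate $V(M)/\ln M$. In $\Sigma_M$ we have $x_{t^+}>2x_t$ for all but $m$ windows in each repetition.

Combining the lemmas, we obtain the frontier.

\begin{theorem}\label{thm:frontier}
For all $m$, $H$ and $c\in(c_k,c_m]$,
\begin{equation}\label{eq:frontier}
r^*(c)=\max_{0<\lambda\le1}\frac{k+n\lambda+2\kappa(\lambda)-kc}{n\lambda},
\end{equation}
and $\kappa(\lambda)$ is the infimum of the rates of rotating searches.
\end{theorem}

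\begin{proof}
The last claim follows from Lemma~\ref{lem:value} and the searches $\Sigma_M$. Let $Z$ be the set of pairs $(c,r)$ for which some strategy has $\rho_j\le c$ on class $A$ and $\rho_j\le r$ on class $B$. Mixing strategies shows that $Z$ is convex. Permuting the rays of each class at random bounds each $\rho_j$ by its class average. So Lemma~\ref{lem:value} gives
\begin{equation}\label{eq:support}
\inf_{(c,r)\in Z}(kc+n\lambda r)=k+n\lambda+2\kappa(\lambda).
\end{equation}
The function $\varphi(c)=\inf\{r:(c,r)\in Z\}$ is convex. It is finite for $c>c_k$, as the strategies~\eqref{eq:cyc} below show when $\theta_B$ is small. Permuting all $m$ rays at random and applying Theorem~\ref{thm:standard} gives $kc+nr\ge mc_m$ on $Z$, with equality at $(c_m,c_m)\in Z$. Hence, at each $c\in(c_k,c_m]$, the function $\varphi$ has a subgradient $-k/(n\lambda)$ with $0<\lambda\le1$. Together with~\eqref{eq:support}, this proves~\eqref{eq:frontier} for $\varphi$. Finally $\varphi(c)\ge c_m\ge c$, so $r^*(c)=\varphi(c)$.
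\end{proof}

For a fixed word and a fixed $\beta$, the cost is a convex function of the logarithms of the lengths. The formula is also effective. Rounding the lengths of a schedule up to powers of $1+\varepsilon$ multiplies its cost by at most $1+\varepsilon$, and the best rounded schedule is a shortest path on depth vectors. By~\eqref{eq:V} and $\kappa(\lambda)\ge\lambda\kappa(1)$, for fixed $m$ this approximates $\kappa(\lambda)$ within a factor $1+O(\varepsilon)$ in a number of operations polynomial in $1/\varepsilon$ and $1/\lambda$.

\section{Cyclic Strategies}\label{sec:cyclic}

\subsection{The cyclic curve}

We begin with the upper bound. Let $F(x)=x/(1-e^{-x})$. This function is increasing and strictly convex, with $F(0)=1$, $F'(0)=1/2$ and $x<F(x)<x+1$. Let $L_0\approx1.594$ be the solution of $F(L_0)=2$. We also write $h(\ell)=\sqrt{e^\ell-1}$. Since $(\ln(h(\ell)/\ell))'=(F(\ell)-2)/(2\ell)$, the ratio $h(\ell)/\ell$ decreases up to $L_0$ and increases afterwards.

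\begin{definition}
The \emph{cyclic strategy} with parameters $\theta_A,\theta_B>0$ visits all $m$ rays in a fixed cyclic order, with $\tau_t=\theta_A$ on $A$-rays and $\tau_t=\theta_B$ on $B$-rays, at a random scale as in Lemma~\ref{lem:periodic}.
\end{definition}

Every window has $\ell_t=L:=k\theta_A+n\theta_B$. By~\eqref{eq:windows}, the ratios on the two classes are
\begin{equation}\label{eq:cyc}
c=1+\frac{2(e^L-1)}{L(e^{\theta_A}-1)},\qquad r=1+\frac{2(e^L-1)}{L(e^{\theta_B}-1)} .
\end{equation}
The rate is $\frac12\bigl(k(c-1)+n\lambda(r-1)\bigr)$. It tends to infinity if a parameter tends to $0$ or $\infty$, so it has a minimum, which we call $\kc(\lambda)$. With $\sigma_i=1-e^{-\theta_i}$, the first-order conditions are
\begin{equation}\label{eq:foc}
\sinh\frac{\theta_B}2=\sqrt\lambda\,\sinh\frac{\theta_A}2,\qquad \frac{F(L)-1}{L}\,(k\sigma_A+n\sigma_B)=1 .
\end{equation}
Along the curve defined by the first equation, the left side of the second increases strictly. So the solution is unique and continuous in $\lambda$. From now on $\theta_A,\theta_B,L$ denote this solution, and $c(\lambda),r(\lambda)$ denote the values~\eqref{eq:cyc}.

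We have $c(\lambda)\le r(\lambda)$ and $c_k<c(\lambda)\le c_m=c(1)$. As $\lambda\to0$ we have $2\kc(\lambda)\to k(c_k-1)$, and hence $c(\lambda)\to c_k$. So $c(\lambda)$ takes every value in $(c_k,c_m]$.

By~\eqref{eq:foc}, $F(L)-1$ is a weighted average of $F(\theta_A)$ and $F(\theta_B)$. Therefore
\begin{equation}\label{eq:size}
L_0<L<2+\theta_A,\qquad L-L_0=O(\theta_A),\qquad 1\le\theta_A/\theta_B\le\lambda^{-1/2},
\end{equation}
where the last bound uses the convexity of $\sinh$. In particular, $\theta_A=O(1/k)$ for $k\ge2$. If $\lambda$ is bounded away from $0$, both parameters have order $1/m$.

\begin{lemma}\label{lem:iff}
We have $r^*(c(\lambda))=r(\lambda)$ if and only if $\kappa(\lambda)=\kc(\lambda)$.
\end{lemma}

\begin{proof}
Always $r^*(c(\lambda))\le r(\lambda)$, and if $\kappa(\lambda)=\kc(\lambda)$ then~\eqref{eq:frontier} gives the reverse inequality. Conversely, suppose equality holds, and let $\lambda'$ attain the maximum in~\eqref{eq:frontier}. Then our cyclic strategy has rate $\kappa(\lambda')$ for the weight $\lambda'$. So it satisfies~\eqref{eq:foc} for $\lambda'$, which forces $\lambda'=\lambda$.
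\end{proof}

\subsection{Lower bounds from single windows}

To compare an arbitrary search with the cyclic one, we distribute the excess cost over the windows. For $0<\theta<L$, put
\[
\sigma=1-e^{-\theta},\quad \omega=\frac{\sigma(e^\theta-1)}{e^L-1},\quad \mu=\frac{\sigma}{1-e^{-L}},\qquad f(\ell,\tau)=\omega\,g(\ell,\tau)+\tau-\mu\ell\quad(\ell\ge\tau>0).
\]
These constants make $(L,\theta)$ a critical point of $f$, with value $a=\theta-\sigma(F(L)-1)$. The \emph{$\delta$-box} is the set where $|\ell-L|\le\delta$ and $|\tau/\theta-1|\le\delta$. The \emph{corner} is the set where $\ell\le1/2$ and $\tau\le\theta/20$. We will need the estimates
\begin{align}
f&\ge a+\gamma\theta(\ell-L)^2&&\text{in the $\delta$-box,}\label{eq:near}\\
f&\ge\eta\theta(1+\ell)&&\text{outside the $\delta$-box.}\label{eq:far}
\end{align}
The following calculus lemma is proved in the Appendix. Let $\gamma_0=(L_0-1)/L_0^2$.

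\begin{lemma}\label{lem:f}
\begin{enumerate}[(i)]
\item Suppose $F(L^\circ)=1+F(\theta^\circ)$ and $L^\circ\ge2\theta^\circ>0$. For every small $\delta>0$ there are $\gamma,\eta>0$ such that~\eqref{eq:near} and~\eqref{eq:far} hold whenever $(\theta,L)$ is close enough to $(\theta^\circ,L^\circ)$.
\item Let $0<\gamma<\gamma_0$. For every small $\delta>0$ there is $\eta>0$ such that, whenever $(\theta,L)$ is close enough to $(0,L_0)$, inequality~\eqref{eq:near} holds, inequality~\eqref{eq:far} holds except in the corner, and $f\ge\eta\theta\ell$ in the corner. Moreover, with $X=\ell-L$ and $Y=\tau/\theta-1$, as $(\theta,L,X,Y)\to(0,L_0,0,0)$,
\begin{equation}\label{eq:taylor}
f-a=\theta\bigl[\gamma_0X^2+(Y-X/L_0)^2+o(X^2+Y^2)\bigr].
\end{equation}
\end{enumerate}
\end{lemma}

We apply these definitions to $(\theta_A,L)$ and $(\theta_B,L)$. For an excursion $t$, we write $\theta_t$ and $a_t$ for the constants of its class, and $f_t$ for the function of its class evaluated at $(\ell_t,\tau_t)$. By~\eqref{eq:foc},
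\[
\omega_B=\lambda\omega_A,\qquad k\mu_A+n\mu_B-1=\frac{k\sigma_A+n\sigma_B}{L}=\omega_A\kc(\lambda).
\]
So~\eqref{eq:windows} gives, for every periodic search,
\begin{equation}\label{eq:excess}
\omega_A\bigl(E-\kc(\lambda)\ln\beta\bigr)=\sum_tf_t .
\end{equation}
Here and below, sums are over one period. Equation~\eqref{eq:foc} also gives
\begin{equation}\label{eq:D}
a_A=nD,\qquad a_B=-kD,\qquad D=\frac{\sigma_A\sigma_B\bigl(F(\theta_A)-F(\theta_B)\bigr)}{k\sigma_A+n\sigma_B}\ge0 .
\end{equation}
As $\theta_A\to0$, we have $D=(1+o(1))\,\theta_A\theta_B(\theta_A-\theta_B)/(2L_0)$.

\begin{proposition}\label{prop:approx}
There is an absolute constant $K$ such that $r^*(c(\lambda))\ge(1-K/k^2)\,r(\lambda)$ for all $m$, $H$ and $\lambda$.
\end{proposition}

\begin{proof}
We may assume that $k$ is large, so that Lemma~\ref{lem:f}(ii) applies to both classes. By~\eqref{eq:D}, $a_A/\theta_A=O(n\theta_B\theta_A)$ and $a_B/\theta_B=O(\theta_A)$. Every window satisfies
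\[
f_t\ge\frac{a_t\ell_t}{L}-O\Bigl(\frac{a_t^2}{\theta_t}\Bigr)\ell_t .
\]
In the box this follows from~\eqref{eq:near} by completing the square. Elsewhere it follows from $f_t\ge\eta\theta_t\ell_t$, because $a_t/\theta_t$ is small. The first terms sum to $(ka_A+na_B)(\ln\beta)/L=0$. Hence~\eqref{eq:excess} yields
\[
\omega_A(\kc-\kappa)=O\bigl(ka_A^2/\theta_A+na_B^2/\theta_B\bigr)=O(n\theta_B\theta_A^2).
\]
On the other hand, $\omega_An\lambda(r(\lambda)-1)=2n\sigma_B/L$. By~\eqref{eq:frontier},
\[
r^*(c(\lambda))\ge r(\lambda)-\frac{2(\kc-\kappa)}{n\lambda}\ge\bigl(1-O(\theta_A^2)\bigr)r(\lambda).\qedhere
\]
\end{proof}

\subsection{Lower bounds from nested windows}

Since $a_B\le0$, the Searcher may hope to gain by visiting $B$-rays more often than $A$-rays. She can do so only by placing some $B$-windows inside $A$-windows, and then the two windows cannot both have length close to $L$. We now weigh this loss against the gain.

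Consider a rotating search. A \emph{nested pair} $(t,u)$ consists of an $A$-excursion $t$ and a $B$-excursion $u$ with $t<u<u^+<t^+$. Let $\NN$ be the set of nested pairs, taken modulo the period. Let $n_t$ and $k_u$ be the numbers of nested pairs that contain $t$ and $u$, respectively.

If the window of $t$ contains $b_t$ $B$-excursions, then $n_t=\max(b_t-n,0)$. Each $B$-excursion lies in exactly $k$ $A$-windows, so by~\eqref{eq:D},
\begin{equation}\label{eq:count}
\sum_ta_t=-D\sum_{t\in A}(b_t-n)\ \ge\ -D|\NN| .
\end{equation}
The \emph{fringe} of a nested pair $(t,u)$ is the window of $t$ minus the window of $u$. The former contains $k$ $A$-excursions and $n+n_t$ $B$-excursions. The latter contains $k-k_u$ and $n$, respectively. So the fringe consists of exactly $k_u$ $A$-excursions and $n_t$ $B$-excursions.

Define
\[
\lambda_\infty=\Bigl(\frac{2-L_0}{3L_0-2}\Bigr)^2\approx0.0214 .
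\]
For $q\ge1$, a direct calculation shows that
\begin{equation}\label{eq:threshold}
\gamma_0(q+1)-\frac{q-1}{2L_0}\quad\text{has the same sign as}\quad\lambda_\infty^{-1/2}-q .
\end{equation}

\begin{proposition}\label{prop:exact}
We have $\kappa(\lambda)=\kc(\lambda)$ in each of the following cases.
\begin{enumerate}[(i)]
\item $k$ and $n$ are fixed, and $\lambda$ is close enough to $1$.
\item $\lambda_1>\lambda_\infty$ is fixed, $\lambda\in[\lambda_1,1]$, and $m$ is large enough in terms of $\lambda_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We bound the rate of $\Sigma_M$ from below. Let $\gamma,\delta>0$ be constants chosen later, and put $\nu=2\gamma\theta_A\theta_B$. Give each nested pair the multiplier
\[
\nu_{tu}=\nu\,\frac{\theta_A+\theta_B}{k_u\theta_A+n_t\theta_B}\le\nu .
\]
Let $\varepsilon_t=\sum_u\nu_{tu}$ for an $A$-excursion $t$, and $\varepsilon_u=-\sum_t\nu_{tu}$ for a $B$-excursion $u$. For any excursion $t$, let $p_t$ be the sum of the multipliers of the pairs whose fringe contains $t$. Then
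\begin{equation}\label{eq:small}
|\varepsilon_t|\le(1+\theta_A/\theta_B)\nu,\qquad 0\le p_t\le k(1+\theta_A/\theta_B)\nu .
\end{equation}
For a nested pair, $\ell_t-\ell_u$ is the sum of $\tau$ over the fringe. Also $\sum_t\varepsilon_t=0$. Therefore
\begin{equation}\label{eq:zero}
\sum_t\varepsilon_t(\ell_t-L)=\sum_tp_t\tau_t .
\end{equation}
The composition of the fringes gives the first of the following relations. The bounds $|\varepsilon_t|\le n_t\nu$ and $|\varepsilon_u|\le k_u\nu$ give the second:
\begin{equation}\label{eq:sums}
\sum_tp_t\theta_t=\nu(\theta_A+\theta_B)|\NN|,\qquad
\sum_t\frac{\varepsilon_t^2}{\theta_t}\le\nu\sum_{\NN}\nu_{tu}\Bigl(\frac{n_t}{\theta_A}+\frac{k_u}{\theta_B}\Bigr)=\frac{\nu^2(\theta_A+\theta_B)}{\theta_A\theta_B}|\NN| .
\end{equation}

We will choose a periodic sequence $\psi_t$ such that
\begin{equation}\label{eq:star}
f_t-a_t-\varepsilon_t(\ell_t-L)+p_t\tau_t+\psi_t-\psi_{t^+}\ \ge\ (1-\delta)p_t\theta_t-\frac{\varepsilon_t^2}{4\gamma\theta_t}.
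\end{equation}
In $m$ windows of each repetition of the schedule, we allow an error that is bounded independently of $M$. Sum~\eqref{eq:star} over a period. The $\psi$ terms cancel, and~\eqref{eq:count},~\eqref{eq:zero} and~\eqref{eq:sums} give
\[
\sum_tf_t\ \ge\ \bigl[(1-2\delta)\gamma\,\theta_A\theta_B(\theta_A+\theta_B)-D\bigr]\,|\NN|-O\Bigl(\frac{\ln\beta}{\ln M}\Bigr).
\]
Suppose the bracket is nonnegative. Then~\eqref{eq:excess} gives $V(M)/\ln M\ge\kc-O(1/\ln M)$, and $\kappa\ge\kc$ follows from~\eqref{eq:V}. It remains to arrange~\eqref{eq:star} and the sign of the bracket. Note that~\eqref{eq:star} follows from~\eqref{eq:near} for every window in the box with $\psi_t=\psi_{t^+}=0$.

\emph{Case (i).} As $\lambda\to1$, both $\theta_A$ and $\theta_B$ tend to the solution of $F(m\theta)=1+F(\theta)$, and $D\to0$. Take $\psi=0$, and take $\delta<1/2$, $\gamma$ and $\eta$ from Lemma~\ref{lem:f}(i). Decreasing $\gamma$ preserves~\eqref{eq:near} and makes the bounds~\eqref{eq:small} as small as we like. Fix $\gamma$ small enough, and then take $\lambda$ close to $1$, so that $D$ and $a_t$ are small. Then~\eqref{eq:far} implies~\eqref{eq:star} outside the box, and the bracket is positive.

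\emph{Case (ii).} We have $\theta_A/\theta_B\le\lambda_1^{-1/2}<\lambda_\infty^{-1/2}$. By~\eqref{eq:D} and~\eqref{eq:threshold}, we can fix $\gamma<\gamma_0$ and a small $\delta$ so that the bracket is positive for large $m$. Lemma~\ref{lem:f}(ii) applies. Now $\theta_t$ has order $1/m$, while $a_t$, $\varepsilon_t$ and $p_t\theta_t$ are all $O(m^{-2})$.

The corner is where we need $\psi$. Put $v_t=x_t/S_t=e^{\tau_t}-1$ and
\[
\psi_t=\frac{K}{m^2}\max\Bigl\{0,\ \ln\frac{\theta_t}{10\,v_t}\Bigr\},
\]
with $K$ a large constant. We always have $v_{t^+}\ge v_te^{-\ell_t}$. There are three regions.
\begin{itemize}
\item In the box, $v_t$ and $v_{t^+}$ both exceed $\theta_t/10$. So $\psi_t=\psi_{t^+}=0$, and~\eqref{eq:star} holds.
\item Outside the box and the corner, $\psi_{t^+}-\psi_t\le K\ell_t/m^2$. By~\eqref{eq:far}, the left side of~\eqref{eq:star} is at least $(\eta\theta_t-O(m^{-2}))(1+\ell_t)$, which suffices for large $m$.
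\item In the corner, $f_t\ge0$ and $v_t\le\theta_t/19$. If $x_{t^+}>2x_t$, then $v_{t^+}\ge2e^{-1/2}v_t$, so $\psi_t-\psi_{t^+}\ge K/(6m^2)$. For large $K$ this outweighs all the $O(m^{-2})$ terms. At most $m$ windows per repetition fail to double, and in each of them the error is $O(m^{-2})$.\qedhere
\end{itemize}
\end{proof}

The next proposition shows that the multipliers lose nothing in the limit.

\begin{proposition}\label{prop:converse}
Fix $\lambda<\lambda_\infty$. For all large $m$ and all $H$, we have $\kappa(\lambda)<\kc(\lambda)$.
\end{proposition}

\begin{proof}
Follow a cyclic order of the rays for at least three rounds. Then, on reaching an $A$-ray that is immediately followed by a $B$-ray, transpose these two in the cyclic order. Continue in this way. There are finitely many pairs of a cyclic order and a current ray, so the process can be made periodic. The rotation within each class is preserved.

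Each transposition creates one $A$-window with an extra $B$-excursion, and one $B$-window that lacks an $A$-excursion. Every other window contains each ray once. By the equality in~\eqref{eq:count}, each transposition contributes $-D$ to $\sum_ta_t$.

Set $\tau=\theta_A(1+\theta_B/L_0)$ for the excursion that opens the long window, and $\tau=\theta_B(1-\theta_A/L_0)$ for the one that opens the short window. Set $\tau_t=\theta_t$ for all others. The two special windows have $\ell-L=\theta_B+O(m^{-2})$ and $\ell-L=-\theta_A+O(m^{-2})$. At most $2m$ other windows per transposition have $\ell\ne L$, and they have $\ell-L=O(m^{-2})$. By~\eqref{eq:taylor}, each transposition contributes
\[
-D+\gamma_0\theta_A\theta_B(\theta_A+\theta_B)+o(m^{-3})
\]
to $\sum_tf_t$. Since $\theta_A/\theta_B\to\lambda^{-1/2}$, this is negative for large $m$ by~\eqref{eq:D} and~\eqref{eq:threshold}. Now apply~\eqref{eq:excess}.
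\end{proof}

We can now compare the cyclic curve with the frontier.

\begin{theorem}\label{thm:cyclic}
\begin{enumerate}[(i)]
\item There is an absolute constant $\lambda_0<1$ such that $r^*(c(\lambda))=r(\lambda)$ for all $m$, all $H$ and all $\lambda\in[\lambda_0,1]$.
\item If $\lambda_1>\lambda_\infty$, then for all large $m$ this equality holds for all $H$ and all $\lambda\in[\lambda_1,1]$. If $\lambda<\lambda_\infty$, then for all large $m$ it fails for every $H$.
\item There is an absolute constant $K$ such that $(1-K/k^2)\,r(\lambda)\le r^*(c(\lambda))\le r(\lambda)$ for all $m$, all $H$ and all $\lambda\in(0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) follows from Lemma~\ref{lem:iff} and Propositions~\ref{prop:exact}(ii) and~\ref{prop:converse}. Taking $\lambda_1=1/2$ leaves finitely many pairs $(k,n)$, and Proposition~\ref{prop:exact}(i) covers these. This proves (i). Part (iii) is Proposition~\ref{prop:approx}.
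\end{proof}

\section{The Consistent End of the Frontier}\label{sec:end}

We now fix $m$ and $k$ and let $c\downarrow c_k$, which corresponds to $\lambda\to0$. Implicit constants may depend on $m$.

\subsection{One predicted ray}

Let $k=1$. Write $c=1+2/\Gamma$ with $\Gamma\to\infty$, and set $\lambda=e^{-\Gamma-1}/(n\Gamma)^2$.

\begin{proposition}\label{prop:one}
As $c\downarrow1$, we have $r^*(c)\sim2en\,e^{2/(c-1)}$ and $\kappa(\lambda)=1/\Gamma+(1+o(1))/\Gamma^2$.
\end{proposition}

\begin{proof}
For the upper bounds, use the cyclic strategy with $\theta_B=1/(n\Gamma)$, and choose $\theta_A$ by continuity so that the consistency is $c$. Then $L=\Gamma g(L,\theta_A)\ge\Gamma$, and so $L=\Gamma e^{1/\Gamma}+o(1)=\Gamma+1+o(1)$. By~\eqref{eq:cyc}, the robustness is $(2+o(1))ne^{\Gamma+1}$ and the rate is $1/\Gamma+(1+o(1))/\Gamma^2$.

For the lower bounds, cut a periodic search into \emph{blocks}. A block is an $A$-excursion, of length $x$ say, together with the $B$-excursions that follow it, of total length $Y$. At the start of the block, let $Z$ be the sum of the $B$-depths and let $Q\ge n^2/Z$ be the sum of their reciprocals. Put $\chi=\ln(1+Y/Z)$. The block increases $Z$ by at most $Y$, so the values $\chi$ sum to at least $\ln\beta$ over a period. The block contributes to $E$ at least
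\begin{equation}\label{eq:block}
G:=1+\frac Yx+\lambda xQ\ \ge\ 1+2n\sqrt{\lambda(e^\chi-1)}=1+\frac2\Gamma\sqrt{e^{-\Gamma-1}(e^\chi-1)} .
\end{equation}
We claim that $G\ge\chi\bigl(1/\Gamma+(1-o(1))/\Gamma^2\bigr)$, uniformly in $\chi$. This is clear for $\chi\le\Gamma/2$. For $\chi=\Gamma+z\ge\Gamma/2$, the right side of~\eqref{eq:block} is $1+(2-o(1))e^{(z-1)/2}/\Gamma$. The claim follows because $\min_z\bigl(pe^{(z-1)/2}-qz\bigr)\to1$ as $(p,q)\to(2,1)$.

Summing over blocks bounds $\kappa(\lambda)$ from below. Then~\eqref{eq:frontier} gives $r^*(c)\ge(2-o(1))/(n\lambda\Gamma^2)=(2-o(1))ne^{\Gamma+1}$.
\end{proof}

Cyclic strategies thus give the leading term. They are nevertheless not optimal, and neither is any other fixed order.

\begin{proposition}\label{prop:unbounded}
Let $k=1$ and $m\ge3$, and fix $d$. Consider the periodic searches with at most $d$ $B$-excursions in every block. For all small $\lambda$, the infimum of their rates is strictly greater than $\kappa(\lambda)$.
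\end{proposition}

\begin{proof}
By Proposition~\ref{prop:one}, it suffices to consider such a search with rate at most $1/\Gamma+2/\Gamma^2$, and to lower its rate by at least $\lambda/(3\Gamma)$. Implicit constants may now depend on $d$.

Call a block \emph{good} if $G\le\chi(1/\Gamma+4/\Gamma^2)$. Every block has $G\ge\chi/\Gamma$, so the values $\chi$ of the good blocks sum to at least $\frac12\ln\beta$. By~\eqref{eq:block}, a good block has $\chi=\Gamma+O(1)$. Hence there are at least $(\ln\beta)/(3\Gamma)$ good blocks in a period.

In a good block, $Y$ has order $Ze^\Gamma$, and both $Y/x$ and $\lambda xQ$ are $O(1/\Gamma)$. It follows that $1/x=O(\lambda\Gamma/Z)$ and $Q=O(1/Z)$. Therefore $U_t=O(\lambda\Gamma/Z)$ throughout the block.

Let $z_1,z_2,\dots$ be the lengths of the $B$-excursions of the block. Put $Z_i=\max(Z,z_1,\dots,z_i)$ and $q_i=\Gamma Z_i/Z$. Then $q_0=\Gamma$, while the last $q_i$ is $\Omega(e^\Gamma)$, which exceeds $\Gamma^{3^d}$. So $q_i\ge q_{i-1}^3$ for some $i$, and then $z_i=Z_i$.

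Just before the excursion $z_i$, insert one of length $2Z_{i-1}$ on a different $B$-ray; such a ray exists since $n\ge2$. The insertion costs $O(\lambda q_{i-1})$ and increases no $U_t$. The chosen ray had depth at most $Z_{i-1}$, so the cost of the excursion $z_i$ falls by at least $\lambda z_i/(2Z_{i-1})\ge\lambda q_{i-1}^2/2$. As $q_{i-1}\ge\Gamma$, the net gain exceeds $\lambda$.

Make this insertion in every good block, and drop any excursions that become redundant. The rate falls by at least $\lambda/(3\Gamma)$.
\end{proof}

\subsection{Several predicted rays}

Let $k\ge2$. In this subsection, $\theta$ is the solution of $F(k\theta)=1+F(\theta)$, so that $e^\theta$ attains the minimum defining $c_k$. The symbols $\sigma,\omega,\mu,f$ refer to the pair $(\theta,L)$ with $L=k\theta$, for which $a=0$. For integers $d\ge1$, put $\zeta_d=h(d\theta)/(d\theta)$. We will see that $\zeta_d$ is the price of visiting the $B$-rays after every $d$ predicted rays.

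\begin{lemma}\label{lem:zeta}
We have $\min_d\zeta_d=\zeta_{k-1}<\zeta_k$.
\end{lemma}

\begin{proof}
The function $F-1$ is strictly superadditive, so $F(L-\theta)<F(L)-F(\theta)+1=2<F(L)$. Thus $(k-1)\theta<L_0<k\theta$, and the minimum is attained at $d=k-1$ or $d=k$. Since $\mu=(\theta+\sigma)/L$,
\begin{equation}\label{eq:ratio}
\frac{\zeta_{k-1}^2}{\zeta_k^2}=\frac{1-(\theta+\sigma)/L}{(1-\theta/L)^2}.
\end{equation}
This is less than $1$ exactly when $L(\theta-\sigma)<\theta^2$. Now $L<F(L)=(\theta+\sigma)/\sigma$, so it suffices that $\theta^2-\sigma^2\le\theta^2\sigma$. This is the inequality $\theta\le2\sinh(\theta/2)$.
\end{proof}

\begin{proposition}\label{prop:several}
Let $\kappa_0=k(c_k-1)/2$. As $\lambda\to0$,
\[
\kappa(\lambda)=\kappa_0+(2+o(1))\,n\,\zeta_{k-1}\sqrt{\lambda/\omega},\qquad
\kc(\lambda)=\kappa_0+(2+o(1))\,n\,\zeta_{k}\sqrt{\lambda/\omega}.
\]
\end{proposition}

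\begin{proof}
Put $w=\lambda\omega$. Since $k\mu-1=\omega\kappa_0$, equation~\eqref{eq:windows} gives
\begin{equation}\label{eq:split}
\omega(E-\kappa_0\ln\beta)=\sum_{t\in A}f(\ell_t,\tau_t)+\sum_{t\in B}\bigl(w\,g(\ell_t,\tau_t)+\tau_t\bigr).
\end{equation}
All terms are nonnegative, by Lemma~\ref{lem:f}(i).

For the upper bounds, use the word $A^dB^n$, with $\tau=\theta$ on class $A$ and $\tau=\sqrt w\,h(d\theta)$ on class $B$. Each $A$-term is $O(\lambda)$ and each $B$-term is $2\sqrt w\,h(d\theta)+O(\lambda)$. Each copy of the word adds $d\theta+O(\sqrt\lambda)$ to $\ln\beta$. Now take $d=k-1$ for $\kappa$, and $d=k$ for $\kc$.

For the lower bounds, write $\zeta=\zeta_{k-1}$. For a large constant $K$, we have
\begin{equation}\label{eq:B}
w\,g(\ell,\tau)+\tau\ \ge\ \begin{cases}(2-o(1))\sqrt w\,h(\ell)&\text{if }\ell\le K,\\ 2\zeta\sqrt w\,\ell&\text{if }\ell>K.\end{cases}
\end{equation}
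The first bound is trivial if $\tau\ge w^{1/4}$. Otherwise it follows from $e^\tau-1\sim\tau$ and the inequality of arithmetic and geometric means. The second is trivial if $\tau\ge2\zeta\sqrt w\,\ell$. Otherwise $e^\tau-1\le2\zeta\sqrt w\,\ell e^{\ell/2}$, and the first term suffices.

For the optimal cyclic strategy,~\eqref{eq:foc} and~\eqref{eq:size} show that $\theta_B\to0$ and $\theta_A\to\theta$. Its windows therefore have $\ell\to k\theta$, and~\eqref{eq:split} and~\eqref{eq:B} give the lower bound on $\kc$.

Now take any periodic search of rate $\kappa_0+O(\sqrt\lambda)$, and fix a small $\delta$. By~\eqref{eq:split} and~\eqref{eq:far}, only $O(\sqrt\lambda\ln\beta)$ $A$-excursions lie outside the $\delta$-box, and $\sum_{t\in B}\tau_t=O(\sqrt\lambda\ln\beta)$. Discard each $B$-window with $\ell\le K$ that contains such an $A$-excursion, or in which the $B$-excursions have total $\tau$ greater than $\delta$. Every excursion lies in exactly $n$ $B$-windows, so the discarded windows have total length $o(\ln\beta)$.

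In a remaining $B$-window with $\ell\le K$, the length $\ell$ is within $O(\delta)$ of a nonnegative integer multiple of $\theta$. By Lemma~\ref{lem:zeta}, and since $h(\ell)/\ell\to\infty$ as $\ell\to0$, such a window has $h(\ell)/\ell\ge\zeta-O(\delta)$. The $B$-windows have total length $n\ln\beta$. So by~\eqref{eq:B}, the right side of~\eqref{eq:split} is at least $(2-o(1))(\zeta-O(\delta))\sqrt w\,n\ln\beta$. Let $\delta\to0$.
\end{proof}

Combining the two subsections gives our last theorem.

\begin{theorem}\label{thm:end}
Fix $m$ and $H$. As $c\downarrow c_k$,
\[
r^*(c)\sim2en\,e^{2/(c-1)}\quad\text{if }k=1,\qquad\qquad r^*(c)\sim\frac{4n\,\zeta_{k-1}^2}{k\,\omega\,(c-c_k)}\quad\text{if }k\ge2 .
\]
If $m\ge3$, then $r^*(c(\lambda))<r(\lambda)$ for all small $\lambda$. Consequently, the cyclic curve is the whole Pareto frontier if and only if $m=2$.
\end{theorem}

\begin{proof}
The case $k=1$ of the first claim is Proposition~\ref{prop:one}. For $k\ge2$, equation~\eqref{eq:frontier} reads
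\[
r^*(c)=1+\max_\lambda\frac{2(\kappa(\lambda)-\kappa_0)-k(c-c_k)}{n\lambda}.
\]
Values of $\lambda$ bounded away from $0$ contribute $O(1)$. For small $\lambda$, insert Proposition~\ref{prop:several} and use $\max_\lambda(p\sqrt\lambda-q)/\lambda=p^2/(4q)$.

If $m\ge3$, then $\kappa(\lambda)<\kc(\lambda)$ for small $\lambda$. For $k=1$ this is Proposition~\ref{prop:unbounded} with $d=n$. For $k\ge2$ it follows from Proposition~\ref{prop:several} and Lemma~\ref{lem:zeta}. Now apply Lemma~\ref{lem:iff}. The case $m=2$ is the theorem of~\cite{ALP} recalled in~\eqref{eq:line}.
\end{proof}

For $k\ge2$, the same computation with $\kc$ shows that the cyclic curve has the stated asymptotics with $\zeta_k$ in place of $\zeta_{k-1}$. As $k\to\infty$, the ratio~\eqref{eq:ratio} equals $1-(1-L_0/2+o(1))/k^2$. So the order $k^{-2}$ in Theorem~\ref{thm:cyclic}(iii) cannot be improved.

\begin{example}
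Let $m=3$ and $H=\{1,2\}$. As $c\downarrow c_2\approx4.591$, the product $(c-c_2)\,r$ tends to about $23.16$ for the cyclic order $1,2,3$. For the order $1,3,2,3$ it tends to about $20.17$, and this is optimal. Thus the Searcher should visit the ray that the prediction rules out twice as often as each of the others, with very short excursions.
\end{example}

\section{Conclusion}

We characterized the Pareto frontier of randomized star search for every number of rays and every set of predicted rays. The cyclic solution, which is optimal on the line and in the game without predictions, remains optimal on an initial arc, but on three or more rays it always fails near the consistent end.

The main question we leave open is which words attain the infimum in Theorem~\ref{thm:frontier}. For one predicted ray we conjecture that the words $AB^d$, $d\ge m-1$, suffice; by Proposition~\ref{prop:unbounded}, infinitely many would then be needed when $m\ge3$. It would also be interesting to find the exact end of the cyclic arc for each fixed $m$, and to treat predictions that divide the rays into more than two levels of confidence.

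\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
(i) We first treat the boundary of the domain. Since $g\ge e^{\ell-\tau}$ and $\mu<1$,
\[
f\ge\bigl(\omega e^{\ell-\tau}-\mu(\ell-\tau)\bigr)+(1-\mu)\tau ,
\]
so $f$ grows at least linearly in $\ell$ for large $\ell$. On the edge $\ell=\tau$ we have $f\ge\omega$. For small $\ell$ we have $f\ge\omega-\mu\ell\ge\omega/2$. If $\tau\to0$ with $\ell$ bounded away from $0$, then $f\to\infty$. All these bounds are uniform for $(\theta,L)$ near $(\theta^\circ,L^\circ)$.

Now let $(\theta,L)=(\theta^\circ,L^\circ)$, so that $a=0$. By the above, the infimum of $f$ is attained at an interior local minimum. The function $f$ is strictly convex in $\ell$, with its minimum where $\omega e^\ell=\mu(e^\tau-1)$. Writing $z=1-e^{-\tau}$, the derivative of this minimum value with respect to $\tau$ is
\[
\frac{z^2-(\mu+\omega)z+\omega}{z^2}.
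\]
The roots of the numerator are $\sigma$ and $\omega/\sigma$. We have $\omega/\sigma<\sigma$, because $e^L-e^\theta\ge e^L-e^{L/2}>1$ for $L>L_0$. Hence $(L,\theta)$ is the only local minimum, and its Hessian is positive definite. In particular, $f>0$ at every other point.

For parameters near $(\theta^\circ,L^\circ)$, the point $(L,\theta)$ is still critical and the Hessian is still positive definite on a small box. This gives~\eqref{eq:near}. Compactness and the boundary estimates give~\eqref{eq:far}.

(ii) Put $v=\tau/\theta$ and $\bar h(\ell)=h(\ell)/h(L_0)$. As $(\theta,L)\to(0,L_0)$, we have $\omega/\theta^2\to1/h(L_0)^2$ and $\mu/\theta\to2/L_0<1.3$. So $f/\theta$ converges, with all derivatives and uniformly on compact subsets of $\{\ell\ge0,\ v>0\}$, to
\[
f_\infty(\ell,v)=\frac{\bar h(\ell)^2}{v}+v-\frac{2\ell}{L_0}=\frac{(\bar h(\ell)-v)^2}{v}+2\Bigl(\bar h(\ell)-\frac{\ell}{L_0}\Bigr).
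\]
Since $h(\ell)/\ell$ has its unique minimum at $L_0$, the function $f_\infty$ is positive except at $(L_0,1)$. Moreover, $\bar h'(L_0)=1/L_0$ and $\bar h''(L_0)=\gamma_0$. So the quadratic part of $f_\infty$ at $(L_0,1)$ is the positive definite form $\gamma_0X^2+(Y-X/L_0)^2$. As $(L,\theta)$ is an exact critical point of $f$, this proves~\eqref{eq:taylor} and~\eqref{eq:near}. It also proves~\eqref{eq:far} on any fixed compact set of pairs $(\ell,v)$.

The remaining regions are as follows, where $K$ is a large constant and $K'\ge20$ is large in terms of $K$.
\begin{itemize}
\item Suppose $\ell\ge K$. If $\tau\ge2\theta\ell$, then $f\ge0.7\,\theta\ell$. Otherwise $e^\tau-1\le2\theta\ell e^{\ell/2}$ once $\theta\le1/4$. Then $\omega g\ge2\theta\ell$, and again $f\ge0.7\,\theta\ell$.
\item If $\ell\le K$ and $v\ge K'$, then $f/\theta\ge K'-1.3K\ge1+K$.
\item If $\ell\le K$ and $v\le1/20$, then $\omega g\ge(1-o(1))\,\theta\ell/(h(L_0)^2v)\ge\theta\ell/(5v)$. In the corner this gives $f\ge2\theta\ell$. For $\ell\ge1/2$ and $v\le1/K'$ it gives~\eqref{eq:far}.
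\end{itemize}
Together with the compact set $\{\ell\le K,\ 1/K'\le v\le K'\}$, these regions cover the domain.
\end{proof}

\end{document}
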